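\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Automorphisms of Shimura curves]{On automorphisms of Shimura curves and genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0(D,N)$ be a Shimura curve of discriminant $D>1$, square-free level $N$ and genus at least $2$. By a theorem of Kontogeorgis and Rotger, its automorphisms form an elementary abelian $2$-group in which the Atkin-Lehner group has index at most $2$. We give a short proof, where the Cerednik-Drinfeld theory is replaced by Gauss's genus theory applied to a single CM point. As a complement, we use the Hecke correspondence $T_2$ to show that the index is always $1$.
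\end{abstract}

\maketitle

\section{Shimura curves and their automorphisms}

\subsection{Modular and exceptional automorphisms}

Let $\Gamma\subset\PSL_2(\R)$ be a congruence group, acting on the upper half plane $\mathcal H$. Its normalizer acts on the compactified quotient $X_\Gamma$. The automorphisms obtained in this way are called {\em modular}, and any others {\em exceptional}. Kontogeorgis and Rotger \cite[Conjecture 1.1]{KR} expect exceptional automorphisms to occur for only finitely many $\Gamma$.

We consider the following family. Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D$, and let $\cO\subset B$ be an Eichler order of square-free level $N$ prime to $D$. Let $\Gamma$ be the image in $\PSL_2(\R)$ of the units of $\cO$ of norm $1$. Then $X_\Gamma$ has a canonical model $X_0(D,N)$ over $\Q$. The normalizer of $\cO$ gives the Atkin-Lehner group
$$W_0(D,N)=\{w_m: m\mid DN\}\simeq(\Z/2\Z)^r,$$
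where $r$ is the number of primes dividing $DN$. These involutions are defined over $\Q$, and they are the only modular automorphisms.\footnote{An element normalizing $\Gamma$ comes from $B^\times$, by Skolem-Noether. For each $p\nmid D$ it permutes the one or two maximal orders of $B\otimes\Q_p$ containing the units of $\cO$ of norm $1$. Hence it normalizes $\cO$.}

In genus at least $2$, exceptional automorphisms have been ruled out in the following cases.
\begin{enumerate}
\item[(i)] (Ogg \cite{Og77}) $D=1$ and $N\ne37$.
\item[(ii)] (Rotger \cite{Ro}) $N=1$ and $D=2p$ or $3p$, with $p$ prime.
\item[(iii)] (Kontogeorgis-Rotger \cite{KR}) Several families defined by congruences, and $N=1$, $D\le1500$, $D\ne493,583,667,697,943$.
\item[(iv)] (Mercuri-Padurariu-Saia-Stirpe \cite{MPSS}) All but $12$ of the $10609$ pairs with $D>1$ and $DN\le10000$ for which $X_0(D,N)/W_0(D,N)$ has genus greater than $2$.
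\end{enumerate}

\subsection{Main results}

From now on $D>1$, the curve $X=X_0(D,N)$ has genus $g\ge2$, and we write $G=\Aut(X_{\Qb})$ and $W=W_0(D,N)$. Put $\varepsilon_p=1$ for $p\mid D$ and $\varepsilon_p=-1$ for $p\mid N$. Our purpose is to give a simple proof of the main theorem of \cite{KR}.

\begin{theorem}[Kontogeorgis-Rotger]\label{main}
Every automorphism of $X$ is defined over $\Q$, and $G\simeq(\Z/2\Z)^s$ with $s=r$ or $s=r+1$.
\end{theorem}

In \cite{KR}, the bound on $s$ comes from the complex uniformization when $X$ has no elliptic points. Otherwise it comes from the Cerednik-Drinfeld uniformization, through a study of the stable model at a prime dividing $D$, its dual graph with lengths, and the stabilizers of vertices.

We look instead at one fixed point $P$ of $w_{DN}$. Its conjugates over $\Q(\sqrt{-DN})$ form a torsor under the class group, and an involution defined over $\Q$ can translate this torsor only by a class of order at most $2$. Genus theory counts these classes, and the bound follows.

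We also prove that $G$ is abelian, because for $N>1$ this needs an argument which is missing from \cite[Proposition 1.5]{KR}. The proof given there takes the endomorphism algebra of the Jacobian to be a product of fields. This holds for $N=1$, but fails whenever there are oldforms: the Jacobian of $X_0(14,3)$ has the square of an elliptic curve as an isogeny factor. Lemma \ref{central} below supplies the missing step. (That proposition is also stated for Atkin-Lehner quotients of $X$, about which we make no claim.)

The proof of Theorem \ref{main} gives $s=r$ when $DN$ is even. When $DN$ is odd the Hecke correspondence $T_2$ is available, and a calculation by hand yields the conjecture for this family, with no exceptions. To our knowledge this is new.

\begin{theorem}\label{full}
$\Aut(X_0(D,N))=W_0(D,N)$ whenever $D>1$, $N$ is square-free and $g\ge2$.
\end{theorem}

This contains the criteria in Theorems 1.6 (i) and 1.7 (i) of \cite{KR}. The other parts of those theorems are divisibility statements, which we recover as follows. Let $\CM(R)$ be the set of points of $X$ with complex multiplication by an imaginary quadratic order $R$. Let $h(D/p,N)$ be the class number of an Eichler order of level $N$ in the definite quaternion algebra of discriminant $D/p$.

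\begin{corollary}\label{div}
\begin{enumerate}
\item[(i)] $2^{s-1}$ divides $|\CM(R)|$ for every $R$, and divides $|X(\F_\ell)|$ for every prime $\ell\nmid 2DN$.
\item[(ii)] $s\le\ord_2(g-1)+2$.
\item[(iii)] $s\le\ord_2h(D/p,N)+3$ for every prime $p\mid D$.
\end{enumerate}
\end{corollary}

\subsection{Overview of the article}

Sections \ref{AL} and \ref{genus} contain the whole proof of Theorem \ref{main}. In Section \ref{AL} we show that $G$ is elementary abelian. Rationality is deduced from a theorem of Ribet exactly as in \cite{Og77}, \cite{Ro} and \cite{KR}. The idea of reducing automorphisms modulo a prime dividing the level comes from \cite{Og77} and \cite{KM}.

In Section \ref{genus} we bound the index. The action of automorphisms on the fixed points of Atkin-Lehner involutions was exploited in \cite{Og74}, \cite{Ro} and \cite[\S2]{KR}. The closest result is \cite[Theorem 1.6 (ii)]{KR}, which bounds $s$ through the power of $2$ in a class number. Our observation is that only the $2$-rank of the class group matters.

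Section \ref{hecke} proves Theorem \ref{full} and Corollary \ref{div}. Commutation with Hecke operators has been used to exclude exceptional automorphisms of modular curves by Kenku-Momose \cite{KM}, Baker-Hasegawa \cite{BH} and Dose-Lido-Mercuri \cite{DLM1}, \cite{DLM2}. We follow their strategy, with an intersection number in place of a gonality bound.

\section{Automorphisms and Atkin-Lehner involutions}\label{AL}

Fix a prime $\lambda\nmid2DN$ and let $H=H^1_{\text{\'et}}(X_{\Qb},\Qb_\lambda)$. Since $g\ge2$, the group $G$ acts faithfully on $H$ and on the Jacobian $J$ of $X$.

Over $\Q$, the variety $J$ is isogenous to the $D$-new part of $J_0(DN)$ \cite{Ri80}, and so it is semistable \cite{DR}. All endomorphisms of a semistable abelian variety over $\Q$ are defined over $\Q$ \cite[\S1]{Ri75}. Hence {\em every element of $G$ is defined over $\Q$.}

We recall the description of $H$ given by this isogeny and the theory of newforms (cf.\,\cite{AL}, \cite[\S1]{BD}, \cite{Ri77}). One has
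\begin{equation}\label{dec}
H=\bigoplus_f M_f\otimes V_f,
\end{equation}
where $f$ runs over the newforms of weight $2$ on $\Gamma_0(n_f)$ with $D\mid n_f\mid DN$. The $V_f$ are pairwise non-isomorphic irreducible representations of $\Gal(\Qb/\Q)$, of dimension $2$ and determinant $\Qb_\lambda(-1)$. For a prime $\ell\nmid DN$, the Hecke operator $T_\ell$ acts on $M_f\otimes V_f$ as $a_\ell(f)$. Each character of $W$ occurs at most once in the multiplicity space $M_f$, and $w_p$ acts on $M_f$ as a scalar if $p\mid n_f$.

Suppose instead that $p\mid DN/n_f$. Let $\pi:X\to Y=X_0(D,N/p)$ be the natural map, and let $M_f'\ne0$ be the multiplicity space of $V_f$ in $H^1(Y)$. We use three known facts.
\begin{enumerate}
\item[(a)] The map $(x,y)\mapsto\pi^*x+w_p^*\pi^*y$ identifies $M_f'\oplus M_f'$ with $M_f$. Thus $w_p$ interchanges $x$ and $y$.
\item[(b)] $V_f$ is unramified at $p$, and the eigenvalues $\alpha,\beta$ of geometric Frobenius are the roots of $x^2-a_p(f)x+p$. They have absolute value $\sqrt p$, and $\alpha\ne\beta$ by \cite[Theorem 2.1]{CE}.
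\item[(c)] $Y$ has good reduction $Y_p$ at $p$, and $X$ has a semistable model over $\Z_p$ to which $\pi$ and $w_p$ extend. Its special fibre $X_p$ is the union of two copies of $Y_p$, embedded by maps $i_1$ and $i_2=w_pi_1$ such that $\pi i_1$ is the identity and $\pi i_2$ is the Frobenius morphism (\cite[Theorem 4.7]{Bu}, \cite[Appendix]{He}).
\end{enumerate}

As $G$ commutes with the Galois group, it preserves each summand in (\ref{dec}) and acts on it through $M_f$, by Schur's lemma.

\begin{lemma}\label{central}
$W$ lies in the centre of $G$.
\end{lemma}

{\bf Proof.} We must show that each $u\in G$ commutes with each $w_p$ on each $M_f$. This is clear if $p\mid n_f$, so assume $p\nmid n_f$. Then $Y$ has positive genus, so the model in (c) is stable and $u$ extends to it \cite[1.11, 1.12]{DM}. After replacing $u$ by $uw_p$ if necessary, $u$ preserves both components of $X_p$. It therefore preserves the kernels of $i_1^*$ and $i_2^*$ on the subspace $H^1(X_p\otimes\overline{\F}_p,\Qb_\lambda)$ of $H$, which contains $M_f\otimes V_f$ by (a).

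Let $e\in V_f$ be a Frobenius eigenvector with eigenvalue $\tau\in\{\alpha,\beta\}$. By (a) and (c),
$$i_1^*\big((x,y)\otimes e\big)=(x+\tau y)\otimes e,\qquad i_2^*\big((x,y)\otimes e\big)=(\tau x+y)\otimes e.$$
So $u$ preserves the subspace $\{x+zy=0\}$ of $M_f$ for $z=\alpha,\beta,\alpha^{-1},\beta^{-1}$. These four numbers are distinct by (b). Write $u^*(x,y)=(ax+by,\,cx+dy)$, where $a,b,c,d$ are endomorphisms of $M_f'$. Applying this to $(-zy,y)$ gives
$$b+z(d-a)-z^2c=0$$
for four values of $z$. Hence $b=c=0$ and $a=d$, and $u$ commutes with the interchange of $x$ and $y$. $\Box$

\begin{proposition}\label{elem}
$G\simeq(\Z/2\Z)^s$ for some $s\ge r$, and the stabilizer in $G$ of any point of $X$ has order at most $2$.
\end{proposition}

{\bf Proof.} Split each $M_f$ into eigenlines $L$ for $W$. The summands $L\otimes V_f$ of $H$ are pairwise non-isomorphic irreducible representations of $W\times\Gal(\Qb/\Q)$, each isomorphic to its own dual twisted by $\Qb_\lambda(-1)$. The cup product is therefore non-degenerate on each of them. By Lemma \ref{central}, any $u\in G$ acts on $L\otimes V_f$ as a scalar. This scalar is $\pm1$, because $u$ preserves the cup product. Thus $u^2=1$ for all $u\in G$.

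The stabilizer of a point acts faithfully on the tangent line, so it is cyclic. $\Box$

\section{Automorphisms and genus theory}\label{genus}

Let $m>2$ be a divisor of $DN$ with $DN/m$ odd, and put $K=\Q(\sqrt{-m})$. By \cite[p.\,283]{Og83}, the fixed locus of $w_m$ is the disjoint union of the sets $\CM(R)$ for the orders $\Z[\sqrt{-m}]\subseteq R\subseteq\cO_K$, and
\begin{equation}\label{count}
|\CM(R)|=h(R)\prod_{p\mid DN/m}\Big(1-\varepsilon_p\Big(\frac{-m}{p}\Big)\Big).
\end{equation}
There are two such orders if $m\equiv3\bmod4$, and only one otherwise. By Shimura's theorem (\cite{Sh}, cf.\,\cite[\S5]{GR}), each point of $\CM(R)$ generates over $K$ the ring class field of $R$. Thus $\Gal(\Qb/K)$ acts on $\CM(R)$ through a free action of $\Pic(R)$.

Finally, genus theory says that $|\Pic(\cO_K)[2]|=2^{\mu-1}$, where $\mu$ is the number of primes dividing the discriminant of $K$ \cite[Proposition 3.11]{Cox}.

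\subsection{Proof of Theorem \ref{main}}\label{pmain}

It remains to show that $s\le r+1$. Take $m=DN$. The product in (\ref{count}) is then empty, so the sets $\CM(R)$ are exactly the orbits of $\Gal(\Qb/K)$ on the fixed locus of $w_m$. The group $G$ commutes with $w_m$ and with the Galois group, so it permutes these one or two orbits. Let $G_1$ be the subgroup preserving $\CM(\cO_K)$, and choose $P\in\CM(\cO_K)$.

If $u\in G_1$, then $uP=\sigma P$ for some $\sigma\in\Pic(\cO_K)$. Since $u$ is defined over $\Q$,
$$P=u^2P=u\sigma P=\sigma uP=\sigma^2P,$$
and so $\sigma^2=1$. Hence the $G_1$-orbit of $P$ has at most $2^{\mu-1}$ points, and $|G_1|\le2^\mu$ by Proposition \ref{elem}. There are three cases.
\begin{itemize}
\item If $DN$ is even, then $G=G_1$ and $\mu=r$. So $s=r$.
\item If $DN\equiv1\bmod4$, then $G=G_1$ and $\mu=r+1$. So $s\le r+1$.
\item If $DN\equiv3\bmod4$, then $[G:G_1]\le2$ and $\mu=r$. So $s\le r+1$. $\Box$
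\end{itemize}

\section{The Hecke correspondence $T_2$}\label{hecke}

We have just proved Theorem \ref{full} for even $DN$. Until \S\ref{pdiv} we assume that $DN$ is odd. By (\ref{dec}), the operator $T_2$ on $J$ commutes with $G$. Unless otherwise indicated, traces are taken on $H^0(X,\Omega^1)$.

\begin{lemma}\label{rigid}
If $G\ne W$, then $X$ has elliptic points and $\tr(T_2^2)\le9$.
\end{lemma}

{\bf Proof.} An automorphism which preserves the elliptic points and their orders lifts to $\mathcal H$, the universal cover of the orbifold $\Gamma\backslash\mathcal H$. It is then modular and lies in $W$. This proves the first claim.

Let $\pi:Z=X_0(D,2N)\to X$ be the natural map, of degree $3$. The correspondence $T_2$ is given by the irreducible symmetric curve $C=(\pi,\pi w_2)(Z)\subset X\times X$. The map $Z\to C$ is birational. Indeed, otherwise its degree would be $3$, and $T_2$ would be $3$ times an automorphism, contrary to $|a_2(f)|\le2\sqrt2$.

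An elliptic element of $\Gamma$ generates a maximal quadratic order, so it is not scalar modulo $2$. Hence $\pi$ is branched exactly over the elliptic points, with ramification indices $(2,1)$ over those of order $2$ and $(3)$ over those of order $3$.

Let $u\in G\setminus W$ and $C'=(u\times u)(C)$. If $C'=C$, then $u$ lifts to an automorphism of the normalization $Z$. So it preserves the branching of $\pi$, and hence lies in $W$, which is absurd. Therefore $C$ and $C'$ are distinct irreducible curves of bidegree $(3,3)$, and the Lefschetz formula gives
$$0\le C\cdot C'=18-\tr(T_2\,uT_2u^{-1}\mid H)=18-2\tr(T_2^2).\quad\Box$$

To evaluate this trace, put
$$\Pi=\prod_{p\mid DN}\frac{p-\varepsilon_p}2,\qquad \nu_d=\prod_{p\mid DN}\frac{1-\varepsilon_p(\frac{-d}p)}2,\qquad E=8\nu_3+5\nu_4+4\nu_7+8\nu_{15}.$$
There are $2^r\nu_4$ elliptic points of order $2$ and $2^r\nu_3$ of order $3$, and
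$$g=1+2^r\big(\tfrac1{12}\Pi-\tfrac14\nu_4-\tfrac13\nu_3\big)$$
(cf.\,\cite{Og83}). Eichler's trace formula (\cite{Ei}, cf.\,\cite[\S6.8]{Mi}) for $T_4$ reads
$$\tr(T_4)=7+2^r\Big(\frac{\Pi}{12}-\sum_{t=-3}^{3}\ \sum_R\frac{h(R)}{|R^\times|}\,\nu_{|\mathrm{disc}\,R|}\Big),$$
where $R$ runs over the orders containing the one of discriminant $t^2-16$. The values $t=0,\pm1,\pm2,\pm3$ give the discriminants $\{-16,-4\}$, $\{-15\}$, $\{-12,-3\}$, $\{-7\}$. All have class number $1$, except $h(-15)=2$. So the double sum equals $\frac34\nu_4+2\nu_{15}+\frac43\nu_3+\nu_7$. As $T_2^2=T_4+2$, adding $2g$ gives
\begin{equation}\label{trace}
\tr(T_2^2)=9+2^{r-2}(\Pi-E).
\end{equation}

\subsection{Proof of Theorem \ref{full}}

Suppose $G\ne W$. By Lemma \ref{rigid} and (\ref{trace}), we have $\nu_3+\nu_4>0$ and $\Pi\le E$. Note that $0\le\nu_d\le1$, and that $\nu_3,\nu_{15}\le\frac12$ when $3\mid DN$. Recall also that $D$ has a positive even number of prime factors.

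Assume first that $\nu_4\ne0$. Then the primes dividing $D$ are $3\bmod4$ and those dividing $N$ are $1\bmod4$. If $3\nmid D$, then $\Pi\le25$, which forces $(D,N)=(77,1)$. If $3\mid D$, then $\Pi\le17$. This leaves $N=1$ with $D=21,33,57,69,93$, and $N=5$ with $D=21,33$.

Assume next that $\nu_4=0$, so that $\nu_3\ne0$. Apart from $3$, the primes dividing $D$ are $2\bmod3$ and those dividing $N$ are $1\bmod3$. If $3\nmid DN$, then $\Pi\le20$, which leaves $(55,1)$ and $(85,1)$. If $3\mid DN$, then $\Pi\le12$, and the only new pairs are $(15,1)$, $(51,1)$ and $(15,7)$.

The curves with $N=1$ and $D=15,21,33$ have genus $1$. For the ten others we find:
$$
\begin{array}{c|cccc|cc}
(D,N)&\nu_3&\nu_4&\nu_7&\nu_{15}&E&\Pi\\ \hline
(51,1)&1/2&0&1&0&8&8\\
(55,1)&1&0&0&1/2&12&10\\
(57,1)&0&1&1&0&9&9\\ \hline
(69,1)&1/2&1&0&0&9&11\\
(77,1)&0&1&0&1&13&15\\
(85,1)&1&0&1&0&12&16\\
(93,1)&0&1&1&0&9&15\\
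(15,7)&1/2&0&1/2&0&6&8\\
(21,5)&0&1&0&1/4&7&9\\
(33,5)&0&1&0&1/4&7&15
\end{array}
$$
Only the first three satisfy $\Pi\le E$. They have $r=2$, so $|G|=8$ by Theorem \ref{main}.

For $D=51$ take $m=51$, and for $D=57$ take $m=19$. In both cases (\ref{count}) gives $|\CM(\cO_K)|=2$, since $h(-51)=2$ and $h(-19)=1$. As $m\equiv3\bmod8$, we have $h(-4m)=3h(-m)$, so the other fixed points of $w_m$ have larger degree over $K$. Hence $G$ preserves a set of two points, and $|G|\le4$ by Proposition \ref{elem}. This is a contradiction.

For $D=55$ we have $g=3$. The group $G\simeq(\Z/2\Z)^3$ acts faithfully on the $\Q$-vector space $H^0(X,\Omega^1)$, hence through three distinct characters. The operator $T_2$ preserves the three eigenlines, so its eigenvalues are rational integers. By (\ref{trace}) their squares add up to $7$. But $7$ is not a sum of three squares. $\Box$

\subsection{Proof of Corollary \ref{div}}\label{pdiv}

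Now $DN$ may have either parity, and we know that $G=W$ and $s=r$.

$(i)$ The group $W$ preserves $\CM(R)$, and its orbits have $2^{r-1}$ or $2^r$ points by Proposition \ref{elem}. The same holds on $X(\F_\ell)$, because $W$ acts faithfully on the reduction \cite[1.11]{DM} and its stabilizers are still cyclic for odd $\ell$.

$(ii)$ The ramification points of $X\to X/W$ have index $2$ and form a union of orbits. So $2^{r-1}\mid 2g-2$ by the Riemann-Hurwitz formula.

$(iii)$ Eichler's class number formula \cite[p.\,152]{Vi} states that
$$12\,h(D/p,N)=\prod_q(q-\varepsilon_q)+3\prod_q\Big(1-\varepsilon_q\Big(\frac{-4}q\Big)\Big)+4\prod_q\Big(1-\varepsilon_q\Big(\frac{-3}q\Big)\Big),$$
where $q$ runs over the $r-1$ primes dividing $DN/p$. In the first two products, the factors at an odd $q$ are even and congruent to each other modulo $4$, while those at $q=2$ are odd. So $2^{r-1}$ divides the sum of the first two terms. It also divides the third term, whose product has at most one odd factor. Thus $2^{r-1}\mid12\,h(D/p,N)$. $\Box$

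\end{document}
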